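\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{assumption}[Theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dint}{\partial_{\mathrm{int}}}

\title[A short proof of a Banach space-valued ergodic theorem]
{A short proof of a Banach space-valued ergodic theorem and of the uniform
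approximation of the integrated density of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the ergodic theorem of Lenz, Schwarzenberger and
Veseli\'c for almost additive functions on amenable groups, including its error
estimate. Almost additivity is applied once, to a random partition, and then an
expectation is taken. The original symmetry condition on the tilings is not
needed. For the existence of the limits, and for the explicit uniform
approximation of the integrated density of states, the argument uses neither
tilings nor quasi-tilings and covers every finitely generated amenable group.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about averages of almost additive functions on an amenable group
whose elements carry finitely many colours. Such a function $F$ assigns to each
finite set a vector in a Banach space, which depends only on the coloured shape
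of the set. Lenz, Schwarzenberger and Veseli\'c \cite[Theorem 3.1]{LSV} proved
that $F(U_j)/|U_j|$ converges along a F\o lner sequence $(U_j)$ as soon as the
patterns of the colouring have frequencies. They also identified the limit and
estimated the error. Their geometric hypothesis is that the group has a
F\o lner sequence of tiles with symmetric grids.

The principal example of such an $F$ counts the eigenvalues of the finite
restrictions of an operator. In this case the theorem gives an approximation of
the \emph{integrated density of states} (IDS) in the supremum norm, with an
explicit bound \cite[Theorem 4.5]{LSV}. Our purpose is to prove both results in
a simpler way.

\medskip

The idea is as follows. Suppose that we can attach to every point of the group
a random finite set, usually empty, so that these sets are disjoint, have the
same law up to translation, and contain one point on average. We call them
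\emph{cells}. A large set $U$ is a union of cells and of one remainder, whose
expected size is known exactly. Almost additivity for this partition shows,
after taking the expectation, that $F(U)$ is close to an ordinary ergodic sum
of a local function. The normalised sum converges because frequencies exist.

Section 2 fixes the notation. Section 3 carries out the argument just described
and obtains the ergodic theorem from a cell which is either empty or a whole
tile. In Section 4 a cell is cut out of an \emph{arbitrary} finite set. Its
expected boundary can be computed exactly, and this gives the estimate for the
IDS with smaller constants and with no tiling hypothesis. In Section 5 the same
cell yields the convergence part of the ergodic theorem for all amenable groups
under consideration. We also show there that the error estimate of the ergodic
theorem holds for tiles only. Section 6 contains two questions. All proofs are
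self-contained.

\medskip

We now relate this to earlier work. The route to the IDS through a Banach
space-valued ergodic theorem is due to Lenz and Stollmann \cite{LS}. For
colourings of $\mathbb Z^d$ the theorem was proved by Lenz, M\"uller and
Veseli\'c \cite{LMV}, building on \cite{Len}, and \cite{LSV} extends their
proof. There one sorts the tiles meeting $U$ into interior and boundary tiles,
estimates the two kinds separately, and averages over shifts of the grid. The
symmetry of the grid is used to match this average with the pattern counts. We
keep three ideas from these papers: shifting a tiling (in Lemma \ref{lem:tile}
only), the concluding Cauchy argument, and the decoupling of the operator. The
analysis of boundary tiles and the need for symmetry disappear.

For general countable amenable groups, convergence was proved by Pogorzelski
and Schwarzenberger \cite[Theorem 5.5]{PS}; see also the survey \cite{SSV}.
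Their proof rests on uniform families of Ornstein--Weiss quasi-tilings
\cite{OW}, with tiles on many scales, which are constructed in Sections 3 and 4
of \cite{PS}. In our proof of convergence, Lemma \ref{lem:label} takes the
place of that construction. Brice\~no and Iommi \cite{BI} reduce a weaker form
of almost additivity to the additive case when the group is residually finite.
Related results for hyperfinite graph sequences are in \cite{Ele,Pog}.

The random partition behind Lemma \ref{lem:label} is not new. Selecting the
element with the least random label is Broder's min-hash rule \cite{Bro}, and
partitions by randomly ordered balls appear in \cite{CKR}. Random translates of
a F\o lner set are used to cut a graph into finite pieces in \cite{BLPS,ET11},
and Elek and Tim\'ar \cite[Proposition 1]{ET26} use a priority rule of the same
kind for amenable clopen graphs. What we add is the observation that a single
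expectation over such a partition proves the theorems above, error terms
included.

\section{Basics and notation}

Let $G$ be a group with unit $e$ and a finite symmetric generating set $S$. We
write $\cF(G)$ for the family of its finite subsets. The distance $d_S(g,h)$ is
the word length of $gh^{-1}$, so that right translations are isometries. If
$B_R$ is the closed ball of radius $R$ around $e$, then $B_Rx$ is the one
around $x$. For $Q\in\cF(G)$ put
\[
 Q_R:=\{x\mid B_Rx\subseteq Q\},\qquad Q^R:=B_RQ,\qquad
 \dint^RQ:=Q\setminus Q_R,\qquad \partial^RQ:=Q^R\setminus Q_R .
\]
Non-empty finite sets $U_j$ form a \emph{F\o lner sequence} if
$|SU_j\setminus U_j|=o(|U_j|)$. In this case
\begin{equation}\label{eq:folner}
 |gU_j\triangle U_j|=o(|U_j|)\quad\text{and}\quad|\partial^RU_j|=o(|U_j|)
 \qquad\text{for all }g\in G,\ R\in\NN,
\end{equation}
because $g\mapsto|gU\triangle U|$ is subadditive and
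$\partial^RU\subseteq\bigcup_{g\in B_R}(gU\triangle U)$. A set $Q$ \emph{tiles}
$G$ with \emph{grid} $K$ if each element of $G$ is uniquely a product $qk$ with
$q\in Q$, $k\in K$. The grid is \emph{symmetric} if $K=K^{-1}$.

For finite sets $Q\neq\emptyset$ and $U$ let
$I(Q,U):=\{z\in G\mid Qz\subseteq U\}$. If $q\in Q$ and $r=\diam Q$, then
$Qq^{-1}\subseteq B_r$, so $U\setminus\partial^rU\subseteq qI(Q,U)\subseteq U$.
Hence
\begin{equation}\label{eq:I}
 0\le |U|-|I(Q,U)|\le|\partial^{\diam Q}U| .
\end{equation}

A \emph{colouring} is a map $\cC$ from $G$ to a finite set $\cA$, and $\cP(Q)$
denotes the set of \emph{patterns} $P\colon Q\to\cA$. We say that $P$
\emph{occurs at} $z$ if $\cC(qz)=P(q)$ for all $q\in Q$. Let
$\sharp_P(\cC|_U)$ be the number of $z\in I(Q,U)$ at which $P$ occurs. The
\emph{frequency} of $P$ along $(U_j)$ is
$\nu_P:=\lim_j\sharp_P(\cC|_{U_j})/|U_j|$, provided the limit exists.

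\begin{Definition}
A \emph{boundary term} is a map $b\colon\cF(G)\to[0,\infty)$ which is invariant
under right translations, is $o(|U_j|)$ along every F\o lner sequence $(U_j)$,
and satisfies $b(A)\le D|A|$ for some constant $D$ and all $A$.
\end{Definition}

\begin{Definition}
Let $X$ be a Banach space. A map $F\colon\cF(G)\to X$ is
\emph{$\cC$-invariant} if $F(Az)=F(A)$ whenever $\cC(az)=\cC(a)$ for all
$a\in A$. It is \emph{almost additive}, with boundary term $b$, if for pairwise
disjoint $A_1,\dots,A_m$
\[
 \Big\|F\Big(\bigcup_{i}A_i\Big)-\sum_{i}F(A_i)\Big\|\le\sum_{i}b(A_i).
\]
\end{Definition}

Let $F$ have both properties. Then $b(\emptyset)=0$ and $F(\emptyset)=0$. We
denote by $C$ any constant with $\|F(A)\|\le C|A|$ for all $A$. Splitting $A$
into points shows that $b(\{e\})+\max_g\|F(\{g\})\|$ is one. For $P\in\cP(Q)$
we set $\tilde F(P):=F(Qz)$ if $P$ occurs at $z$, and $\tilde F(P):=0$ if $P$
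occurs nowhere. This is well defined by $\cC$-invariance.

\begin{assumption}\label{ass}
$G$ is a finitely generated amenable group with a colouring $\cC$ and F\o lner
sequences $(Q_n)$ and $(U_j)$. Every pattern in $\bigcup_n\cP(Q_n)$ has a
frequency along $(U_j)$.
\end{assumption}

Under this assumption the quantities
\[
 \theta(j,n):=\frac{|\partial^{\diam Q_n}U_j|}{|U_j|},\qquad
 \rho(j,n):=\sum_{P\in\cP(Q_n)}
 \Big|\frac{\sharp_P(\cC|_{U_j})}{|U_j|}-\nu_P\Big|
\]
tend to zero as $j\to\infty$, for each fixed $n$.

\begin{Remark}
Two comments on Assumption \ref{ass} are in order.
\begin{itemize}
\item It is the standing assumption of \cite{LSV} with the tiling condition
left out.
\item Since patterns are translated on the right, boundaries have to be formed
by multiplication on the left, as is done here and in \cite{PS}. The arXiv text
of \cite{LSV} writes $g^{-1}h$ and $Q_nS$ instead. Its proof uses that right
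translations are isometries, and its statement has to be read accordingly.
Indeed, in $\langle s,t\mid s^2=t^2=e\rangle$ let $Q_n=U_n$ consist of the
first $2n$ of the words $e,s,st,sts,\dots$ This set tiles with grid
$\langle(st)^n\rangle$, and $|Q_nS\setminus Q_n|=2$. But
$I(Q_n,U_j)\subseteq\{e,s\}$, so for $F(A)=|A|$ the two limits in
\eqref{eq:limits} below would be $1$ and $0$.
\end{itemize}
\end{Remark}

\section{An ergodic theorem}

For symmetric grids the following statement is \cite[Theorem 3.1]{LSV}.

\begin{Theorem}\label{thm:erg}
Assume \ref{ass} and that each $Q_n$ tiles $G$. Let $F\colon\cF(G)\to X$ be
$\cC$-invariant and almost additive. Then both limits in
\begin{equation}\label{eq:limits}
 \overline F:=\lim_{j\to\infty}\frac{F(U_j)}{|U_j|}
 =\lim_{n\to\infty}\sum_{P\in\cP(Q_n)}\nu_P\frac{\tilde F(P)}{|Q_n|}
\end{equation}
exist, they coincide, and for all $j,n\in\NN$
\begin{equation}\label{eq:estimate}
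 \Big\|\frac{F(U_j)}{|U_j|}
 -\sum_{P\in\cP(Q_n)}\nu_P\frac{\tilde F(P)}{|Q_n|}\Big\|
 \le\frac{b(Q_n)}{|Q_n|}+(C+D)\,\theta(j,n)+C\rho(j,n).
\end{equation}
\end{Theorem}

\begin{Definition}\label{def:cell}
A \emph{cell} in $Q\in\cF(G)$ is a random subset $V\subseteq Q$ with
$\EE|V|=1$ and the following property. For each finite $I\subseteq G$ there are
jointly defined random sets $W_z$, $z\in I$, each distributed as $V$, whose
translates $W_zz$ are pairwise disjoint.
\end{Definition}

A cell takes finitely many values, so all expectations below are finite convex
combinations.

\begin{Proposition}\label{prop:cell}
Assume \ref{ass} and let $F$ be $\cC$-invariant and almost additive. For each
$n$ let $V^{(n)}$ be a cell in $Q_n$, and put
\[
 \beta_n:=\EE\,b(V^{(n)}),\qquad
 m_n:=\sum_{P\in\cP(Q_n)}\nu_P\,\EE\tilde F(P|_{V^{(n)}}).
\]
Then for all $j,n\in\NN$
\begin{equation}\label{eq:cell}
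 \Big\|\frac{F(U_j)}{|U_j|}-m_n\Big\|
 \le\beta_n+(C+D)\,\theta(j,n)+C\rho(j,n).
\end{equation}
If $\beta_n\to0$, then $\overline F=\lim_jF(U_j)/|U_j|$ exists and
$\|\overline F-m_n\|\le\beta_n$ for all $n$.
\end{Proposition}

\begin{proof}
Write $V=V^{(n)}$, let $U\in\cF(G)$ and $I=I(Q_n,U)$. The set $U$ is the
disjoint union of the sets $W_zz$, $z\in I$, and a remainder $L$ with
$\EE|L|=|U|-|I|$. By almost additivity,
\[
 \Big\|F(U)-\sum_{z\in I}F(W_zz)\Big\|
 \le\sum_{z\in I}b(W_z)+b(L)+\|F(L)\|
 \le\sum_{z\in I}b(W_z)+(C+D)|L| .
\]
Taking the expectation gives
\begin{equation}\label{eq:key}
 \Big\|F(U)-\sum_{z\in I}\EE F(Vz)\Big\|\le|I|\,\beta_n+(C+D)(|U|-|I|).
\end{equation}
Sorted according to the pattern occurring at $z$, the sum on the left is
$\sum_P\sharp_P(\cC|_U)\,\EE\tilde F(P|_V)$. Take $U=U_j$, divide by $|U_j|$
and use \eqref{eq:I}. Since $\|\EE\tilde F(P|_V)\|\le C\,\EE|V|=C$, replacing
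the relative counts by the frequencies costs at most $C\rho(j,n)$. This proves
\eqref{eq:cell}.

Consequently $\limsup_j\|F(U_j)/|U_j|-m_n\|\le\beta_n$ for every $n$. If
$\beta_n\to0$, this makes $F(U_j)/|U_j|$ a Cauchy sequence, whose limit lies
within $\beta_n$ of $m_n$.
\end{proof}

\begin{Lemma}\label{lem:tile}
Let $Q$ tile the amenable group $G$. The random set which equals $Q$ with
probability $1/|Q|$, and is empty otherwise, is a cell in $Q$.
\end{Lemma}

\begin{proof}
Let $K$ be a grid and $I$ a finite set. Given $x\in G$, put $W_z=Q$ if
$zx\in K$ and $W_z=\emptyset$ otherwise. The sets $W_zz$ are disjoint, since
the sets $W_zzx$ are. If $K=K^{-1}$, then $zx\in K$ means $z^{-1}\in xK$, which
holds for exactly one $x\in Q$. So it suffices to choose $x$ uniformly in $Q$.

For a general grid choose $x$ uniformly in the $i$-th set $U_i$ of a F\o lner
sequence. Then $zx\in K$ has probability $p_i(z)=|zU_i\cap K|/|U_i|$. By
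\eqref{eq:folner} we have $p_i(z)-p_i(e)\to0$ for each $z\in G$, while
$\sum_{q\in Q}p_i(q^{-1})=\sum_{q\in Q}|U_i\cap qK|/|U_i|=1$. Hence
$p_i(z)\to1/|Q|$. The family $(W_z)_{z\in I}$ has finitely many possible
values, so its law converges along a subsequence. The limit law is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
Apply Proposition \ref{prop:cell} to the cells of Lemma \ref{lem:tile}. For
these, $\beta_n=b(Q_n)/|Q_n|\to0$ and $m_n=\sum_P\nu_P\tilde F(P)/|Q_n|$.
\end{proof}

The bound $\|\overline F-m_n\|\le\beta_n$ and the triangle inequality also give
the estimates of \cite[Corollary 3.2]{LSV}.

\begin{Corollary}\label{cor}
In the situation of Theorem \ref{thm:erg}, for all $j,n\in\NN$,
\begin{align*}
 \Big\|\overline F-\sum_{P\in\cP(Q_n)}\nu_P\frac{\tilde F(P)}{|Q_n|}\Big\|
 &\le\frac{b(Q_n)}{|Q_n|},\\
 \Big\|\overline F-\frac{F(U_j)}{|U_j|}\Big\|
 &\le2\frac{b(Q_n)}{|Q_n|}+(C+D)\,\theta(j,n)+C\rho(j,n).
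\end{align*}
\end{Corollary}

\begin{Remark}
The theorem of \cite{LSV} needs only the first paragraph of the proof of Lemma
\ref{lem:tile}. In \cite[Section 6]{LSV} it is asked whether every tile has a
symmetric grid, with the aim of including the solvable groups, which have
F\o lner sequences of tiles by \cite{Wei}. The second paragraph achieves this
aim whatever the answer may be.
\end{Remark}

\section{Approximation of the IDS}

No tiling is used in this section. Let $\cH$ be a Hilbert space of finite
dimension, and let $H$ be a selfadjoint operator on $\ell^2(G,\cH)$ with matrix
entries $H(x,y)\colon\cH\to\cH$. For $A\in\cF(G)$ put
$H[A]:=(H(x,y))_{x,y\in A}$. For a Hermitian matrix $T$, let $n(T)(E)$ be the
number of its eigenvalues in $(-\infty,E]$, with multiplicity. Thus $n(T)$
belongs to the Banach space $\cB(\RR)$ of bounded right-continuous functions
with the supremum norm. We abbreviate $(U_j)_R$ by $U_{j,R}$.

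\begin{assumption}\label{ass:H}
In addition to \ref{ass}, the operator $H$ is of finite range and
$\cC$-invariant, with overall range $R\in\NN$. That is, $H(x,y)=0$ if
$d_S(x,y)>R$, and $H(xz,yz)=H(x,y)$ whenever $\cC(gz)=\cC(g)$ for all
$g\in B_Rx\cup B_Ry$.
\end{assumption}

\begin{Theorem}\label{thm:ids}
Assume \ref{ass:H}. There is a unique probability distribution function $N_H$
such that
\[
 \Big\|\frac{n(H[U_{j,R}])}{\dim(\cH)\,|U_{j,R}|}-N_H\Big\|_\infty
 \le2\frac{|\partial^RQ_n|}{|Q_n|}+2\,\theta(j,n)+\rho(j,n)
 +\frac{|\dint^RU_j|}{|U_j|}
\]
for all $n$ and all $j$ with $U_{j,R}\ne\emptyset$. In particular, the left
side tends to zero as $j\to\infty$.
\end{Theorem}

This contains \cite[Theorem 4.5]{LSV}, where the $Q_n$ are tiles with symmetric
grids and the first two constants are $8$ and $1+4|B_R|$. For the proof we need
a cell in an arbitrary set, and the almost additivity of the counting function.

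\begin{Lemma}\label{lem:label}
Every non-empty $Q\in\cF(G)$ has a cell $V$ such that
\[
 \EE|\dint^RV|=\frac{|\partial^RQ|}{|Q^R|}\le\frac{|\partial^RQ|}{|Q|}
 \qquad\text{for all }R\in\NN .
\]
\end{Lemma}

\begin{proof}
Give the elements of $G$ independent labels, uniform in $[0,1]$. Almost surely
these are distinct. Let $\pi(g)$ be the element of $Q^{-1}g$ with the least
label, and put $W_z:=\{q\in Q\mid\pi(qz)=z\}$. The sets $W_zz=\pi^{-1}(z)$ are
disjoint. The law of the labels is invariant under right translations, so every
$W_z$ is distributed as $V:=W_e$.

Let $R\ge0$. We have $B_Rg\subseteq V$ if and only if $g\in Q_R$ and $e$ has
the least label in $Q^{-1}B_Rg$. For $g\in Q_R$ the latter set contains $e$ and
has $|B_RQ|=|Q^R|$ elements. Summing over $g$ gives
\[
 \EE|V_R|=|Q_R|/|Q^R| .
\]
For $R=0$ this says $\EE|V|=1$, and the claim follows by subtraction.
\end{proof}

\begin{Proposition}\label{prop:H}
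Assume \ref{ass:H}. The map $F\colon\cF(G)\to\cB(\RR)$,
$F(A):=n(H[A_R])/\dim(\cH)$, is $\cC$-invariant and almost additive, with
$b(A)=|\dint^RA|$ and $C=D=1$.
\end{Proposition}

\begin{proof}
By \eqref{eq:folner}, $b$ is a boundary term with $D=1$, and
$\|F(A)\|_\infty=|A_R|\le|A|$. The entries of $H[A_R]$ are determined by the
colours in $A$, and $(Az)_R=A_Rz$. So $F$ is $\cC$-invariant.

The number $n(T)(E)$ is the largest dimension of a subspace on which
$\langle u,Tu\rangle\le E\|u\|^2$. Hence deleting $r$ rows and the
corresponding columns of $T$ changes it by at most $r$. Now let $A$ be the
disjoint union of $A_1,\dots,A_m$. The sets $(A_i)_R$ lie in $A_R$ and have
mutual distances greater than $R$. Thus $\bigoplus_iH[(A_i)_R]$ arises from
$H[A_R]$ by deleting at most $\dim(\cH)\sum_ib(A_i)$ rows and the corresponding
columns. This gives $\|F(A)-\sum_iF(A_i)\|_\infty\le\sum_ib(A_i)$.
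\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ids}]
Apply Proposition \ref{prop:cell} to this $F$ and the cells of Lemma
\ref{lem:label}. As $\beta_n\le|\partial^RQ_n|/|Q_n|\to0$, the limit
$N_H:=\overline F$ exists and
\[
 \Big\|\frac{F(U_j)}{|U_j|}-N_H\Big\|_\infty
 \le2\beta_n+2\,\theta(j,n)+\rho(j,n).
\]
Since $\|F(U_j)\|_\infty=|U_{j,R}|$, changing the denominator to $|U_{j,R}|$
costs $|\dint^RU_j|/|U_j|$. This proves the estimate. Letting $j\to\infty$ and
then $n\to\infty$ gives convergence, and hence uniqueness. Finally, a uniform
limit of probability distribution functions is again one.
\end{proof}

\section{Applications}

\subsection{Arbitrary amenable groups}
The cell of Lemma \ref{lem:label} serves for every boundary term. This reproves
the convergence in \cite[Theorem 5.5]{PS}. It also shows that the limit, which
is expressed there through quasi-tiles, is still given by the formula of
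\cite{LSV}.

\begin{Theorem}\label{thm:general}
Assume \ref{ass} and let $F$ be $\cC$-invariant and almost additive. Then both
limits in \eqref{eq:limits} exist and coincide, whether or not the $Q_n$ tile
$G$.
\end{Theorem}

\begin{proof}
For every $\varepsilon>0$ there is an $R\in\NN$ with
\[
 b(A)\le\varepsilon|A|+R\,|\dint^RA|\qquad\text{for all }A\in\cF(G).
\]
Otherwise choose for each $R$ a set $A$ violating this inequality. It is
non-empty, and $b(A)\le D|A|$ gives
$|gA\triangle A|\le2|\dint^RA|\le2D|A|/R$ for $g\in B_R$. So the chosen sets
form a F\o lner sequence with $b(A)>\varepsilon|A|$, which is impossible.

The cells of Lemma \ref{lem:label} therefore satisfy
$\beta_n\le\varepsilon+R|\partial^RQ_n|/|Q_n|$, and hence $\beta_n\to0$. By
Proposition \ref{prop:cell} the first limit $\overline F$ exists, and
$m_n\to\overline F$.

For the second limit fix $k$ and $n$, and put $f(y):=\EE F(V^{(k)}y)$ and
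$I:=I(Q_k,Q_n)$. Inequality \eqref{eq:key} for the cell $V^{(k)}$ and the set
$U=Q_ny$ reads
\[
 \Big\|F(Q_ny)-\sum_{z\in I}f(zy)\Big\|\le|I|\,\beta_k+(C+D)(|Q_n|-|I|).
\]
Average over $y\in U_j$ and let $j\to\infty$. All terms are bounded in $y$. By
\eqref{eq:folner}, for fixed $z$ and $Q$ the sets $zU_j$ and
$I(Q,U_j)=\bigcap_{q\in Q}q^{-1}U_j$ differ from $U_j$ in $o(|U_j|)$ points.
Hence
\[
 \Big\|\sum_{P\in\cP(Q_n)}\nu_P\tilde F(P)-|I|\,m_k\Big\|
 \le|I|\,\beta_k+(C+D)(|Q_n|-|I|).
\]
By \eqref{eq:I} we have $|I|/|Q_n|\to1$ as $n\to\infty$. So
$\limsup_n\|\sum_{P\in\cP(Q_n)}\nu_P\tilde F(P)/|Q_n|-m_k\|\le\beta_k$, and it
remains to let $k\to\infty$.
\end{proof}

\begin{Remark}
The same proof applies to countable amenable groups. One takes for
$\{e\}=B_0\subseteq B_1\subseteq\cdots$ any finite symmetric sets exhausting
$G$, lets $\diam Q$ be the least $r$ with $QQ^{-1}\subseteq B_r$, and defines
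F\o lner sequences by the first condition in \eqref{eq:folner}.
\end{Remark}

\subsection{A characterisation of tiles}
The only results above which need a tiling are the estimate
\eqref{eq:estimate} and its corollary. For \eqref{eq:estimate} this cannot be
avoided.

\begin{Proposition}\label{prop:converse}
Assume \ref{ass} with a single colour and fix $n$. If \eqref{eq:estimate} holds
for all $j$, all $\cC$-invariant almost additive $F\colon\cF(G)\to\RR$ and all
their boundary terms, then $Q_n$ tiles $G$.
\end{Proposition}

\begin{proof}
Put $Q=Q_n$ and $r=\diam Q$. Let $F(A)$ be the largest number of disjoint right
translates of $Q$ inside $A$. Let $b(A)=0$ if $A$ is such a translate, and
$b(A)=|\dint^rA|$ otherwise.

Let $A$ be the disjoint union of $A_1,\dots,A_m$, where exactly
$A_1,\dots,A_l$ are translates of $Q$. Clearly $F(A)\ge\sum_iF(A_i)$. From an
optimal packing of $A$ discard the translates which meet
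$\bigcup_{i>l}\dint^rA_i$. There are at most $\sum_ib(A_i)$ of them. Each
remaining translate lies either in a single $A_i$ with $i>l$, or in
$A_1\cup\dots\cup A_l$, which has room for only $l$ of them. Hence
$F(A)\le\sum_iF(A_i)+\sum_ib(A_i)$, and $F$ is almost additive.

The only pattern on $Q$ has frequency $1$, and $F(Q)=1$, $b(Q)=0$. So
\eqref{eq:estimate} gives $F(U_j)/|U_j|\to1/|Q|$. Optimal packings of $U_j$
thus miss only $o(|U_j|)$ points. The sets they cover form a F\o lner sequence,
and therefore contain arbitrarily large balls. After translation we obtain, for
each $R$, a set $K_R$ such that the sets $Qz$, $z\in K_R$, are disjoint and
cover $B_R$. Along a subsequence the indicator functions of the $K_R$ converge
pointwise. The limit set meets every $Q^{-1}g$ exactly once, so it is a grid.
\end{proof}

\section{Open problems}

\begin{itemize}
\item For the function $F$ of Proposition \ref{prop:H} and tiles $Q_n$,
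Corollary \ref{cor} bounds the distance between $N_H$ and
$\sum_P\nu_P\tilde F(P)/|Q_n|$ by $|\partial^RQ_n|/|Q_n|$. For arbitrary $Q_n$
this distance tends to zero by Theorem \ref{thm:general}. Does the bound
persist up to a constant factor? Proposition \ref{prop:converse} does not
exclude this, since it uses a different boundary term.
\item For infinitely many colours, the uniform ergodic theorems surveyed in
\cite{SSV} combine quasi-tilings with Glivenko--Cantelli theory. Inequality
\eqref{eq:key} makes no reference to colours. Which error bounds does it give
in that setting?
\end{itemize}

\end{document}
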